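\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{On Borel fixed ideals generated in several degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Sinefakopoulos showed that a Borel fixed ideal generated in one degree has a minimal free resolution supported on a polyhedral cell complex. We extend this to a class of ideals generated in any number of degrees, and we show that it does not extend to all Borel fixed ideals.
Our main result determines exactly for which numbers of variables and which sets of generating degrees the conclusion always holds. We also show that it can fail for Artinian lex-segment ideals, and for stable ideals generated in one degree.
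\end{abstract}
\maketitle

\section{Introduction}

Let $S=\Bbbk[x_1,\dots,x_n]$ be a polynomial ring over a field. Resolutions of monomial ideals supported on simplicial complexes go back to \cite{BPS}, those on regular cell complexes to \cite{BS}, and those on CW-complexes to \cite{BW}. A minimal resolution need not be of any of these kinds \cite{Ve}. We call a monomial ideal \emph{polyhedral} if some polyhedral cell complex supports a minimal free resolution of it.

The main theorem of \cite{Si} says that every Borel fixed ideal generated in one degree is polyhedral. Nagel and Reiner \cite{NR} obtained this from their complex of boxes, which was extended to cointerval ideals, again in one degree, in \cite{DE}. For generators of several degrees, the known general results give \emph{regular} cell complexes. Mermin \cite{Me} and Clark \cite{Cl} found one for the Eliahou--Kervaire resolution of any stable ideal, and this was generalized in \cite{DM} and \cite{Go}. Okazaki and Yanagawa \cite{OY1,OY2} found another for any Borel fixed ideal, extending the complex of boxes. The Eliahou--Kervaire complex is known not to be polyhedral in general \cite{Si,DaM}, but that concerns only one choice of basis. One is therefore led to ask whether \emph{every} Borel fixed ideal is polyhedral. We show that the answer is negative, and we find how far the restriction on the degrees can be relaxed.

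Section 2 fixes the notation and states the results that we quote.

In Section 3 we introduce \emph{separated} Borel fixed ideals, and prove in theorem \ref{T:sep} that they are polyhedral. This contains the theorem of \cite{Si}. It also covers sums of principal Borel ideals along a chain, all ideals with two generators in the Borel sense, and all Borel fixed ideals in four variables generated in two degrees.

In Section 4 we give Borel fixed ideals that are not polyhedral, whatever basis is chosen. To our knowledge these are the first such examples. One of them is
\[
(a^2,\ ab,\ ac,\ b^2,\ bc^2,\ bcd^2,\ c^4,\ c^3d),
\]
and another is an Artinian lex-segment ideal. Our main result is theorem \ref{T:main}: for a set $D$ of positive integers and $\kappa=|D\setminus\{1\}|$, all Borel fixed ideals of $S$ with generating degrees in $D$ are polyhedral if and only if
\[
n\le 3,\qquad\text{or}\qquad n=4\text{ and }\kappa\le 2,\qquad\text{or}\qquad \kappa\le 1 .
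\]

In Section 5 we turn to the other hypothesis of the theorem of \cite{Si}, and show that ``Borel fixed'' cannot be weakened to ``stable''.

\section{Notation and preliminaries}

\subsection{Monomial ideals}

The field $\Bbbk$ is arbitrary, and ideals are nonzero proper monomial ideals. We put $[k]=\{1,\dots,k\}$ and $x_F=\prod_{i\in F}x_i$. When $n\le5$ we also write $a,b,c,d,e$ for the variables. The set of minimal monomial generators of $I$ is $G(I)$, and ``generator'' means an element of $G(I)$. The largest $i$ with $x_i\mid m$ is $\max(m)$.

As in \cite{Si}, $I$ is \emph{Borel fixed} if $mx_i/x_j\in I$ whenever $m\in I$ is a monomial, $x_j\mid m$ and $i<j$. It is \emph{stable} if this holds for $j=\max(m)$. The smallest Borel fixed ideal containing $m_1,\dots,m_s$ is $\langle m_1,\dots,m_s\rangle$; it is generated by them \emph{in the Borel sense}. If $i_1\le\dots\le i_k$, the generators of $\langle x_{i_1}\cdots x_{i_k}\rangle$ are the monomials $x_{j_1}\cdots x_{j_k}$ with $j_1\le\dots\le j_k$ and $j_l\le i_l$ for all $l$.

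We order $G(I)$ totally: $m'\prec m$ if $\deg m'<\deg m$, or if the degrees agree and $m'$ is lexicographically larger than $m$.

\begin{thm}[\cite{EK}]\label{T:EK}
Let $I$ be stable. Each monomial $\mu\in I$ has exactly one divisor $g(\mu)\in G(I)$ such that no $x_i$ with $i<\max(g(\mu))$ divides $\mu/g(\mu)$. If $I$ is generated in one degree, its minimal free resolution is linear.
\end{thm}

Thus $g(\mu)$ is an initial part of $\mu$ when the variables of $\mu$ are listed by increasing index.

\subsection{Cellular resolutions and polytopes}

A \emph{polyhedral cell complex} is a finite collection of convex polytopes, closed under taking faces, any two of which meet in a common (possibly empty) face. Let $X$ be one whose vertices are labelled bijectively by $G(I)$. The \emph{label} of a face is the least common multiple of the labels of its vertices. For a monomial $\mu$, let $X_\mu$ consist of the faces whose label divides $\mu$.

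\begin{prop}[\cite{BS}]\label{P:BS}
$X$ supports a free resolution of $I$ if and only if $X_\mu$ is acyclic over $\Bbbk$ for every monomial $\mu\in I$. The resolution is minimal if and only if no face has the same label as one of its proper faces.
\end{prop}

We use two standard facts about polytopes (see \cite{Zi}). A face is determined by one of its vertices together with its edges at that vertex, because these span its affine hull. In a polytope of positive dimension, the union of the faces missing a given vertex is contractible, because projection from the vertex maps it homeomorphically onto the vertex figure.

\section{Polyhedral resolutions of separated Borel fixed ideals}

\subsection{Separated ideals}

Let $I$ be Borel fixed, let $d_1<\dots<d_r$ be the degrees of its generators, and put $d_0=0$. We call the elements of $[n]$ \emph{letters}, the elements of $[d_r]$ \emph{rows}, and the sets $B_k=[d_k]\setminus[d_{k-1}]$ \emph{blocks}. A \emph{row system} is a choice of total orders $<_1,\dots,<_n$ on the rows, each of which lists $B_1$ first, then $B_2$, and so on. In the \emph{natural} row system all of them are the usual order.

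Fix a row system. A \emph{word} is a map $w:[d_k]\to[n]$ for some $k$, and its monomial is $x_w=\prod_j x_{w_j}$. It is \emph{standard} if
\[
w_j<w_{j'}\quad\Longrightarrow\quad j<_{w_j}j' .
\]
A monomial $m$ of degree $d_k$ has exactly one standard word $w(m)$. To get it, put the letters $1$ in the $<_1$-first rows of $[d_k]$, the letters $2$ in the $<_2$-first remaining rows, and so on. For the natural system, $w(m)$ is weakly increasing.

In a standard word, the letters in a block are at most those in any later block. Also, restrictions of standard words to the sets $[d_l]$ are standard. Hence theorem \ref{T:EK} gives:
\begin{equation}\label{E:restrict}
\text{if $v$ is standard and $x_v\in I$, then $w(g(x_v))$ is a restriction of $v$.}
\end{equation}
For $1\le k<r$ and $j\in[d_k]$ define the \emph{threshold}
\[
t_{k,j}=\max\{\,w(m)_j : m\in G(I),\ j\le\deg m\le d_k\,\}.
\]

\begin{defn}
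$I$ is \emph{separated} if it has a row system with the following property. For every $1\le k<r$ and every $m\in G(I)$ with $\deg m>d_k$, there is a row $j\in[d_k]$ with $w(m)_j>t_{k,j}$ or $w(m)_j=n$.
\end{defn}

For an ideal generated in one degree the condition is empty.

\subsection{Three basic lemmas}

In this subsection $I$ is separated, with a row system as in the definition. For $z=(z_{j,i})\in\mathbb R^{[d_r]\times[n]}$ put
\[
h_1(z)=1,\qquad h_{k+1}(z)=\sum_{j\le d_k}\ \sum_{i>t_{k,j}}z_{j,i}\qquad(1\le k<r),
\]
and let
\[
P=\Big\{\,z\ge0\ :\ \sum_{i=1}^n z_{j,i}=h_k(z)\ \text{ for all $k$ and all } j\in B_k\Big\}.
\]
Since $h_k$ depends only on the blocks before $B_k$, the set $P$ is bounded, so it is a polytope. When $r=1$ it is a product of simplices.

For a nonempty face $R$ of $P$, let $\supp R$ be the set of pairs $(j,i)$ such that $z_{j,i}$ is not identically zero on $R$. Then $R=\{z\in P:\supp z\subseteq\supp R\}$, and
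\begin{equation}\label{E:dim}
\dim R=|\supp R|-\#\{\text{rows that occur in }\supp R\}.
\end{equation}
Indeed, $R$ contains a point that is positive on all of $\supp R$. The equation of a row that does not occur says that a sum of coordinates is zero. As it holds at this point, it holds on all of $\mathbb R^{\supp R}$. The equations of the other rows form a triangular system, so they are independent. In particular, the vertices of $P$ are its points with at most one nonzero entry in each row.

Let $m\in G(I)$ have degree $d_l$ and standard word $w$. Define $z=z(m)$ block by block: put $z_{j,w_j}=h_k(z)$ for $j\in B_k$ and $k\le l$, and let all other entries be zero.

\begin{lemma}\label{L:vertex}
With this notation:
\begin{itemize}
\item[(a)] $z(m)$ is a vertex of $P$. It is the only point $z\in P$ with $z_{j,i}=0$ for all $j\le d_l$ and $i\ne w_j$.
\item[(b)] If $k\le l$ and the letter $n$ does not occur in $w$ before the block $B_k$, then $h_k(z(m))>0$.
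\item[(c)] Different generators give different vertices.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $k>l$ we have $w_j\le t_{k-1,j}$ for all $j\le d_l$, so $h_k(z(m))=0$. Thus $z(m)\in P$, and it is a vertex by \eqref{E:dim}. A point $z$ as in the statement agrees with $z(m)$ on $B_1,\dots,B_l$, by induction on the block. Then $h_{l+1}(z)=0$, so $z$ vanishes on $B_{l+1}$, and likewise on each later block.

(b) This is clear for $k=1$. For $k>1$, separation gives a row $j\le d_{k-1}$ with $w_j>t_{k-1,j}$. The entry $z(m)_{j,w_j}$ is positive by induction, and it is a summand of $h_k(z(m))$.

(c) If $w_j<n$, then $n$ does not occur in an earlier block, so $z(m)_{j,w_j}>0$ by (b). Hence $z(m)$ determines the exponents of $x_1,\dots,x_{n-1}$ in $m$. These determine a minimal generator.
\end{proof}

We label the vertex $z(m)$ by $m$. For $i<\max(m)$, let $\rho(m,i)$ be the $<_i$-first row $j$ with $w_j>i$. For $F\subseteq[\max(m)-1]$ put
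\begin{align*}
A(m,F)&=\{(j,w_j):j\le\deg m\}\cup\{(\rho(m,i),i):i\in F\},\\
Q(m,F)&=\{z\in P:\supp z\subseteq A(m,F)\}.
\end{align*}
This is a face of $P$ containing $z(m)$.

\begin{lemma}\label{L:cell}
Every vertex of $Q(m,F)$ is $z(m')$ for some generator $m'\preceq m$. The face $Q(m,F)$ has dimension $|F|$ and label $mx_F$.
\end{lemma}

\begin{proof}
Let $v:[\deg m]\to[n]$ be any word with $(j,v_j)\in A(m,F)$ for all $j$. Then $v_j\le w_j$ for all $j$, so $x_v\in I$. We claim that $v$ is standard. Suppose that $i=v_j<v_{j'}$, so that $w_{j'}>i$. If $w_j=i$, then $j<_ij'$ because $w$ is standard. Otherwise $j=\rho(m,i)$, and $j<_ij'$ by the definition of $\rho$. This proves the claim.

Put $m'=g(x_v)$. Either $\deg m'<\deg m$, or $m'=x_v$ is lexicographically at least $m$. So $m'\preceq m$, and $m'$ divides $mx_F$. By \eqref{E:restrict} and lemma \ref{L:vertex}(a), $z(m')$ is the unique point of $P$ supported on the graph of $v$. Every vertex of $Q(m,F)$ is supported on the graph of some such $v$. This proves the first assertion, and shows that the label divides $mx_F$.

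Now let $i\in F$ and $j=\rho(m,i)\in B_k$. Take for $v$ the word $w$ with $w_j$ replaced by $i$. Then $\deg m'\ge d_k$, since otherwise $m'$ would be a proper divisor of $m$. The rows in which $w$ has the letter $i$ precede $j$ in $<_i$, so they lie in $[d_k]$. Hence $x_i$ has a larger exponent in $m'$ than in $m$. It follows that the label is $mx_F$.

Finally, by the choice of $j$, all letters of $w$ before $B_k$ are at most $i<n$. Lemma \ref{L:vertex}(b), applied to $m$ and $m'$, shows that $(j,w_j)$ and $(j,i)$ both lie in $\supp Q(m,F)$. As this holds for every $i\in F$, formula \eqref{E:dim} gives $\dim Q(m,F)=|F|$.
\end{proof}

Let $X(I)$ be the polyhedral cell complex consisting of the faces of $P$ all of whose vertices have the form $z(m)$ with $m\in G(I)$.

\begin{lemma}\label{L:faces}
Let $R$ be a nonempty face of $X(I)$, and let $m$ be the $\prec$-last label of a vertex of $R$. Then $R=Q(m,F)$ for some $F$.
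\end{lemma}

\begin{proof}
First consider any edge $E$ of $X(I)$. Let $z(u)$ and $z(u')$ be its ends, and let $w$ and $w'$ be the standard words of $u$ and $u'$. By \eqref{E:dim}, there is exactly one row $j$ in which both ends are nonzero and have different letters. Say $j\in B_k$ and $i=w'_j<w_j$.

Since $i<n$, lemma \ref{L:vertex}(b) shows that $z(u')$ is nonzero in all rows of $[d_k]$. By induction on the block, $z(u)$ agrees with $z(u')$ before $B_k$. So $z(u)$ is also nonzero in all rows of $[d_k]$, and $w$ agrees with $w'$ on $[d_k]\setminus\{j\}$. As $w'$ is standard, $j$ precedes in $<_i$ every other row of $[d_k]$ in which $w$ exceeds $i$. It also precedes all rows of later blocks. Thus $j=\rho(u,i)$.

For $l>k$ we claim that $h_l(z(u'))>0$ implies $h_l(z(u))>0$. By induction on $l$, each nonzero entry of $z(u')$ before $B_l$ is matched by a nonzero entry of $z(u)$ in the same row, with a letter at least as large. If the first letter exceeds its threshold, so does the second, and the claim follows. Therefore $\supp z(u')\subseteq A(u,\{i\})$. So $E$ lies in the edge $Q(u,\{i\})$ and equals it. By lemma \ref{L:cell}, $u'\prec u$.

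It follows that every edge of $R$ at $z(m)$ has the form $Q(m,\{i\})$. Let $F$ be the set of those $i$ that occur. The same reasoning applies to $Q(m,F)$, and comparing labels shows that its edges at $z(m)$ are exactly the $Q(m,\{i\})$ with $i\in F$. Hence $R=Q(m,F)$.
\end{proof}

\subsection{The resolution}

\begin{thm}\label{T:sep}
If $I$ is a separated Borel fixed ideal, then the polyhedral cell complex $X(I)$ supports a minimal free resolution of $I$.
\end{thm}

\begin{proof}
Fix a monomial $\mu\in I$, and let $m_1\prec\dots\prec m_s$ be the generators dividing $\mu$. Let $Y_k$ be the subcomplex of $X(I)$ on the vertices $z(m_1),\dots,z(m_k)$, so that $Y_s=X(I)_\mu$. Put
\[
F_k=\{i<\max(m_k): m_kx_i\mid\mu\},\qquad Q_k=Q(m_k,F_k).
\]
By lemma \ref{L:cell}, $Q_k\subseteq Y_k$. By lemmas \ref{L:cell} and \ref{L:faces}, every face of $Y_k$ containing $z(m_k)$ lies in $Q_k$. So for $k>1$ we have $Y_k=Y_{k-1}\cup Q_k$, and $Y_{k-1}\cap Q_k$ is the union of the faces of $Q_k$ that miss $z(m_k)$.

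By theorem \ref{T:EK}, exactly one of the sets $F_k$ is empty. It is $F_1$, because $Y_1$ is a point. Thus for $k>1$ the polytope $Q_k$ has positive dimension, and $Y_{k-1}\cap Q_k$ is contractible. The Mayer--Vietoris sequence now shows inductively that each $Y_k$ is acyclic. By proposition \ref{P:BS}, $X(I)$ supports a resolution.

If $Q(m',F')$ is a proper face of $Q(m,F)$, then $\deg m'\le\deg m$ and $|F'|<|F|$. So the two labels have different degrees, and the resolution is minimal.
\end{proof}

\begin{ex}
Let $I=(a,b^2,bc,c^2)$, with the natural row system. The first row of a point of $P$ has sum $1$, and the second has sum $z_{1,2}+z_{1,3}$. The face $Q(bc,\{1,2\})$ is the square $\{a,b\}\times\{b,c\}$ with the side $\{a\}\times\{b,c\}$ shrunk to the point $a$. The complex $X(I)$ consists of this triangle and the triangle on $a,bc,c^2$.
\end{ex}

\begin{rem}
Take the natural row system. For $r=1$, the complex $X(I)$ is the complex of boxes of \cite{NR}. For any $r$, the pairs $(m,F)$ with the rows $\rho(m,i)$ are the admissible pairs of \cite{OY1}. What is added here is the convex realization, and the freedom to choose the orders $<_i$. The polytope $P$ is a degenerate version of the deformed products of \cite{AZ}.
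\end{rem}

\subsection{Sums of principal Borel fixed ideals}

\begin{cor}\label{C:chain}
Let $m_1,\dots,m_s$ be monomials of strictly increasing degrees, each with its variables listed by increasing index. Assume that for all $k<s$ and $j\le\deg m_k$, the $j$-th index of $m_k$ is at most that of $m_{k+1}$. Let $L$ be zero, or any Borel fixed ideal generated in one degree larger than all $\deg m_k$. Then $I=\langle m_1,\dots,m_s\rangle+L$ is polyhedral.
\end{cor}

\begin{proof}
Discard each $m_k$ that lies in $\langle m_1,\dots,m_{k-1}\rangle$; the hypothesis is preserved. Now $d_k=\deg m_k$ for $k\le s$. Use the natural row system, and let $k<r$. A generator of degree at most $d_k$ is a generator of $\langle m_l\rangle$ for some $l\le k$. Hence $t_{k,j}=w(m_k)_j$. If a generator $m$ of larger degree had $w(m)_j\le t_{k,j}$ for all $j\le d_k$, it would have a proper divisor in $\langle m_k\rangle$. So $I$ is separated.
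\end{proof}

The case $s=0$ is the main theorem of \cite{Si}. For $s=1$ the assumption on the indices is empty. In particular, every ideal $\langle m_1,m_2\rangle$ is polyhedral, whatever the two degrees are.

\subsection{Borel fixed ideals in at most four variables}

Miller \cite{Mi} proved that every monomial ideal in three variables has a minimal resolution supported on a planar map. For Borel fixed ideals, theorem \ref{T:sep} gives a polyhedral complex directly.

\begin{cor}\label{C:three}
If $n\le3$, every Borel fixed ideal is polyhedral.
\end{cor}

\begin{proof}
Adding unused variables, we may assume that $n=3$. Use the natural row system. Let $m$ be a generator of degree larger than $d_k$ with no $3$ among its first $d_k$ letters. These letters give a monomial $u=a^\alpha b^{d_k-\alpha}\notin I$.

Every generator $m'$ of degree at most $d_k$ is divisible by $a^{\alpha+1}$, since otherwise $u\in\langle m'c^{\,d_k-\deg m'}\rangle\subseteq I$. So $\alpha<d_k$ and $t_{k,\alpha+1}=1<w(m)_{\alpha+1}$. Thus $I$ is separated.
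\end{proof}

The next case needs a row system adapted to the ideal.

\begin{cor}\label{C:four}
If $n=4$, every Borel fixed ideal generated in two degrees is polyhedral.
\end{cor}

\begin{proof}
Put $\delta=d_1$, and let $\alpha_0$ be the least exponent of $a$ in a generator of degree $\delta$. For $\alpha_0\le\alpha\le\delta$ we have $a^\alpha b^{\delta-\alpha}\in I$, so we may define
\[
f(\alpha)=\min\{\beta: a^\alpha b^\beta c^{\delta-\alpha-\beta}\in I\}.
\]
Replacing a factor $b$ (or $c$, if there is no $b$) by $a$ shows that $f(\alpha+1)\le\max\{f(\alpha)-1,0\}$. Therefore
\begin{equation}\label{E:f}
f(\alpha')\ge f(\alpha)+\alpha-\alpha'\qquad\text{if }\alpha_0\le\alpha'\le\alpha\text{ and }f(\alpha)\ge1 .
\end{equation}

We list $B_1$ as $\pi_1,\dots,\pi_\delta$. Suppose that $\pi_1,\dots,\pi_\alpha$ have been chosen, where $0\le\alpha<\delta$. If $\alpha\ge\alpha_0$ and $f(\alpha)\ge1$, let $\pi_{\alpha+1}$ be the $f(\alpha)$-th smallest remaining row of $B_1$; it exists since $f(\alpha)\le\delta-\alpha$. Otherwise let it be the smallest remaining row. Let $<_1$ list $\pi_1,\dots,\pi_\delta$ and then $B_2$, and let $<_2,<_3,<_4$ be the usual order. A standard word on $B_1$ then has its letters $1$ in the rows $\pi_1,\pi_2,\dots$, and is weakly increasing on the other rows.

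Let $m$ be a generator of degree $d_2$ whose word has no letter $4$ in $B_1$. On $B_1$ this word is the standard word of a monomial $a^\alpha b^\beta c^{\delta-\alpha-\beta}\notin I$. Here $\alpha<\delta$, since $a^\delta\in I$. We show that $w(m)_j>t_{1,j}$ for $j=\pi_{\alpha+1}$.

If $\alpha<\alpha_0$, every generator of degree $\delta$ has the letter $1$ in row $j$. So $t_{1,j}=1<w(m)_j$.

If $\alpha\ge\alpha_0$, then $\beta<f(\alpha)$, and so $w(m)_j=3$. Let $m'$ be a generator of degree $\delta$, with exponents $\alpha'$ and $\beta'$ in $a$ and $b$. If $\alpha'>\alpha$, then $w(m')_j=1$. Suppose that $\alpha'\le\alpha$. Replacing each $d$ in $m'$ by $c$ shows that $\beta'\ge f(\alpha')$. The position of $j$ in the increasing list of $B_1\setminus\{\pi_1,\dots,\pi_{\alpha'}\}$ is at most $f(\alpha)+\alpha-\alpha'$, which is at most $\beta'$ by \eqref{E:f}. So $w(m')_j=2$. Hence $t_{1,j}\le2$, and $I$ is separated.
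\end{proof}

\section{Borel fixed ideals with no minimal polyhedral resolution}

\subsection{Two basic lemmas}

Let $X$ be a polyhedral cell complex that supports a minimal free resolution of a monomial ideal $I$. We identify its vertices with $G(I)$, and call its two-dimensional faces \emph{polygons}. We use convexity only through the following property.
\begin{itemize}
\item[(P)] Two different polygons with two common vertices meet exactly in an edge joining them. In particular, they share neither three vertices nor two nonadjacent vertices.
\end{itemize}

\begin{lemma}\label{L:bridge}
An edge with label $\mu$ lies on no cycle of $X_\mu$. Hence two generators $u,u'$ are not adjacent if, for some generator $v$, both $\lcm(u,v)$ and $\lcm(v,u')$ properly divide $\lcm(u,u')$.
\end{lemma}

\begin{proof}
A cycle of $X_\mu$ is the boundary of a linear combination of polygons of $X_\mu$. By minimality, the labels of their edges properly divide $\mu$. For the second assertion, $X_{\lcm(u,v)}$ and $X_{\lcm(v,u')}$ are connected. So their union contains a path from $u$ to $u'$, which an edge $uu'$ would close to a cycle.
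\end{proof}

Call a variable $x$ \emph{simple} at $m\in G(I)$ if some generator other than $m$ divides $mx$, and the least common multiple of any two such generators properly divides $mx$.

\begin{lemma}\label{L:corner}
\begin{itemize}
\item[(a)] If $x$ is simple at $m$, then $m$ is adjacent to exactly one generator dividing $mx$. We denote it by $\varphi_x(m)$.
\item[(b)] Let $x\ne y$ be simple at $m$. Suppose that a path in $X_{mxy}$ avoiding $m$ joins $\varphi_x(m)$ to $\varphi_y(m)$; this holds if $m\nmid\lcm(\varphi_x(m),\varphi_y(m))$. Then some polygon $C(m;x,y)$ of $X_{mxy}$ contains the edges from $m$ to $\varphi_x(m)$ and to $\varphi_y(m)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $X_{mx}$ is connected, $m$ has a neighbor in it, and all its edges at $m$ have label $mx$. Suppose that $u$ and $u'$ are two such neighbors. They are joined by a path in $X_{\lcm(u,u')}$, which has no edge labelled $mx$. So the edge $mu$ lies on a cycle of $X_{mx}$, contrary to lemma \ref{L:bridge}.

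(b) If $m$ does not divide $\nu=\lcm(\varphi_x(m),\varphi_y(m))$, any path in $X_\nu$ between the two vertices will do. The path and the two edges form a cycle, which is a boundary in $X_{mxy}$. So some polygon of $X_{mxy}$ contains the edge from $m$ to $\varphi_x(m)$. Its other edge at $m$ cannot have label $mx$, by (a), or $mxy$, by minimality. So it has label $my$.
\end{proof}

We often combine (b) with (P): if two different polygons $C(m;x,y)$ and $C(m';x,y)$ have $\varphi_x(m)=\varphi_x(m')$ and $\varphi_y(m)=\varphi_y(m')$, then these two vertices are adjacent. The polygons are different whenever $m'\nmid mxy$. In each use of (b) below, the condition $m\nmid\lcm(\varphi_x(m),\varphi_y(m))$ holds, except for one place where we give the path.

\subsection{Three examples}

In each proof we assume that $X$ exists and derive a contradiction. A table entry in row $m$ and column $x$ lists all generators other than $m$ that divide $mx$. For every entry shown, $x$ is simple at $m$. Blank entries are not needed.

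\begin{prop}\label{P:four}
Let $3\le p<q$, $u=bc^{p-1}$ and $v=bc^{p-2}d^{\,q-p+1}$. The Borel fixed ideal
\[
(a^2,\ ab,\ ac,\ b^2,\ u,\ v,\ c^q,\ c^{q-1}d)\subset\Bbbk[a,b,c,d],
\]
generated in degrees $2$, $p$ and $q$, is not polyhedral.
\end{prop}

\begin{proof}
The Borel condition is checked directly on the generators, as is the table
\[
\begin{array}{c|c|c|c}
 & a & b & c\\ \hline
c^q\text{ or }c^{q-1}d & ac & u & \\
u & ab,\ ac & b^2 & \\
v & ab,\ ac & b^2 & u
\end{array}
\]
The different polygons $C(c^q;a,b)$ and $C(c^{q-1}d;a,b)$ both contain $ac$ and $u$, so these two are adjacent. Hence $\varphi_a(u)=ac$, and $u$ is not adjacent to $ab$. Also, $ac$ is not adjacent to $b^2$, by lemma \ref{L:bridge} with $ab$ as the third generator.

The polygon $C=C(u;a,b)$ contains $ac$, $u$ and $b^2$, so it is not a triangle. The only other generator dividing $uab$ is $ab$. Thus the vertices of $C$ are $ac,u,b^2,ab$.

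If $\varphi_a(v)=ac$, then $C(v;a,b)$ shares with $C$ the nonadjacent vertices $ac$ and $b^2$. If $\varphi_a(v)=ab$, then $C(v;a,c)$ shares with $C$ the nonadjacent vertices $ab$ and $u$. Since $v\notin C$, both cases contradict (P).
\end{proof}

\begin{prop}\label{P:five}
Let $p\ge3$, $u=bd^{\,p-1}$ and $v=bd^{\,p-2}e$. The Borel fixed ideal
\[
(a^2,\ ab,\ ac,\ ad,\ b^2,\ bc,\ u,\ v,\ c^p,\ c^{p-1}d,\ c^{p-1}e)\subset\Bbbk[a,b,c,d,e],
\]
generated in degrees $2$ and $p$, is not polyhedral.
\end{prop}

\begin{proof}
Again the Borel condition is checked directly, and the table is
\[
\begin{array}{c|c|c|c|c}
 & a & b & c & d\\ \hline
a^2\text{ or }ad & & ab & ac & \\
c^p\text{ or }c^{p-1}e & ac & bc & & \\
u & ab,\ ad & b^2 & bc & \\
v & ab,\ ad & b^2 & bc & u
\end{array}
\]
The polygons $C(a^2;b,c)$ and $C(ad;b,c)$ show that $ab$ is adjacent to $ac$. The polygons $C(c^p;a,b)$ and $C(c^{p-1}e;a,b)$ show that $ac$ is adjacent to $bc$. Both edges have label $abc$, so $ab$ is not adjacent to $bc$, by lemma \ref{L:bridge}. The same lemma, with $ab$ as the third generator, shows that $ad$ is adjacent to neither $bc$ nor $b^2$.

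If $\varphi_a(u)=\varphi_a(v)$, then $C(u;a,c)$ and $C(v;a,c)$ would make this vertex adjacent to $bc$, which we have excluded. So $\{\varphi_a(u),\varphi_a(v)\}=\{ab,ad\}$. Let $m\in\{u,v\}$ be the one with $\varphi_a(m)=ad$.

The polygon $C(m;a,b)$ contains the nonadjacent vertices $ad$ and $b^2$. So its vertices are all four generators dividing $mab$, namely $m,ad,ab,b^2$. The polygon $C(v;a,d)$ contains the nonadjacent vertices $u$ and $\varphi_a(v)$. So its vertices are all four generators dividing $vad$, namely $u,v,ab,ad$. These two different polygons share $m$, $ab$ and $ad$, contrary to (P).
\end{proof}

\begin{prop}\label{P:lex}
The Artinian lex-segment ideal
\[
\langle ad,\,b^2,\,bd^2,\,d^6\rangle=(a^2,ab,ac,ad,b^2,bc^2,bcd,bd^2)+(c,d)^6\subset\Bbbk[a,b,c,d]
\]
is not polyhedral.
\end{prop}

\begin{proof}
Put $v_0=bc^2$, $v_1=bcd$ and $v_2=bd^2$. The variables $a$ and $b$ are simple at each $v_i$, with $\varphi_a(v_i)\in\{ab,ac,ad\}$ and $\varphi_b(v_i)=b^2$. By lemma \ref{L:bridge} with $ab$ as the third generator, none of the pairs $\{b^2,ac\}$, $\{b^2,ad\}$, $\{v_0,ad\}$, $\{v_2,ac\}$ is an edge. In particular, $\varphi_a(v_i)$ is the only neighbor of $v_i$ among $ab,ac,ad$.

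We claim that $\varphi_a(v_i)=ab$ for all $i$. The polygon $C_i=C(v_i;a,b)$ contains $v_i$, $\varphi_a(v_i)$ and $b^2$, and no other $v_j$. It also contains $ab$, the only possible second neighbor of $b^2$ in it. By (P), each of $ac$ and $ad$ equals $\varphi_a(v_i)$ for at most one $i$. So $\varphi_a(v_i)=ab$ for some $i$. If the claim fails, there is $k\in\{1,2\}$ such that exactly one of $\varphi_a(v_{k-1})$ and $\varphi_a(v_k)$ is $ab$.

The variable $c$ is simple at $v_k$, with $\varphi_c(v_k)=v_{k-1}$. A path as in lemma \ref{L:corner}(b) goes from $v_{k-1}$ to $\varphi_a(v_{k-1})$, and on to $\varphi_a(v_k)$ inside $X_{abc}$ or $X_{abd}$. So we have a polygon $C=C(v_k;a,c)$. Its vertices are among $v_{k-1},v_k,ab,ac,ad$. Hence it contains $v_{k-1}$, $v_k$, $\varphi_a(v_{k-1})$ and $\varphi_a(v_k)$. Choose $i\in\{k-1,k\}$ with $\varphi_a(v_i)\ne ab$. Then $C$ and $C_i$ are different and share $v_i$, $\varphi_a(v_i)$ and $ab$. This contradiction proves the claim.

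Thus no $v_i$ is adjacent to $ac$ or $ad$. At each of the seven generators $m$ of $(c,d)^6$, the variables $a$ and $b$ are simple, and
\[
(\varphi_a(m),\varphi_b(m))\in\{ac,ad\}\times\{v_0,v_1,v_2\}.
\]
Two of the seven different polygons $C(m;a,b)$ therefore share a nonadjacent pair of vertices, contrary to (P).
\end{proof}

\subsection{The classification}

We can now prove our main result.

\begin{thm}\label{T:main}
Let $D$ be a set of positive integers and $\kappa=|D\setminus\{1\}|$. The following are equivalent.
\begin{itemize}
\item[(i)] Every Borel fixed ideal of $\Bbbk[x_1,\dots,x_n]$ whose minimal generators have degrees in $D$ has a minimal free resolution supported on a polyhedral cell complex.
\item[(ii)] $n\le3$, or $n=4$ and $\kappa\le2$, or $\kappa\le1$.
\end{itemize}
\end{thm}

\begin{proof}
Assume (ii), and let $I$ be as in (i). If $n\le3$, apply corollary \ref{C:three}. If $\kappa\le1$, apply corollary \ref{C:chain}, noting that the linear generators of $I$, if any, generate an ideal $\langle x_k\rangle$.

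Let $n=4$ and $\kappa\le2$. If $I$ has no linear generator, apply corollary \ref{C:chain} or \ref{C:four}. Otherwise $I=(x_1)$, which is trivial, or $I=(x_1)+I'S$ with $I'$ Borel fixed in $\Bbbk[x_2,x_3,x_4]$. Corollary \ref{C:three} gives a complex $X'$ for $I'$. Let $X$ be the cone over $X'$, with apex labelled $x_1$. Each $X_\mu$ is a cone or equals $X'_\mu$, and comparable faces still have different labels. So $X$ supports a minimal free resolution of $I$.

Now assume that (ii) fails. Multiplying an ideal by a power of $x_1$, or adding variables at the end, preserves the Borel condition. By proposition \ref{P:BS}, neither operation changes whether the ideal is polyhedral. There are two cases.

If $n=4$, then $D$ contains degrees $2\le\delta_1<\delta_2<\delta_3$. Take the ideal of proposition \ref{P:four} with $p=\delta_2-\delta_1+2$ and $q=\delta_3-\delta_1+2$. If $n\ge5$, then $D$ contains degrees $2\le\delta_1<\delta_2$. Take the ideal of proposition \ref{P:five} with $p=\delta_2-\delta_1+2$. In either case, its product with $x_1^{\delta_1-2}$ violates (i).
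\end{proof}

\begin{rems}
1) The examples exclude more than polyhedral complexes. Their proofs apply to every regular cell complex with property (P), and so to every one in which two closed cells meet in a closed cell or not at all.

2) Theorem \ref{T:main} classifies the pairs $(n,D)$, not the individual ideals; we do not claim that a polyhedral Borel fixed ideal must be separated. Ideals with two generators in the Borel sense are polyhedral, and by proposition \ref{P:lex} those with four need not be. We do not know the answer for three.
\end{rems}

\section{Stable ideals generated in one degree}

\begin{thm}
There is a stable ideal generated in one degree that is not polyhedral.
\end{thm}

\begin{proof}
Let $H$ be the graph obtained from the complete graph $K_4$ by inserting five new vertices in each edge. It has $36$ edges, and we take $[34]$ as its vertex set. Put $s=\binom{34}{2}$. In $\Bbbk[x_1,\dots,x_{34},y_1,\dots,y_s]$, with the variables in this order, let $\omega=x_1\cdots x_{34}$ and
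\[
I=(x_1,\dots,x_{34})^{33}+\Big(\frac{\omega\,y_t}{x_ix_j}\ :\ ij\text{ an edge of }H,\ 1\le t\le s\Big).
\]
This ideal is stable and generated in degree $33$. Suppose that a polyhedral cell complex $X$ supports a minimal free resolution of it. By theorem \ref{T:EK}, the labels of edges have degree $34$, and those of polygons have degree $35$. So $X_\mu$ is a tree for each monomial $\mu\in I$ of degree $34$. In particular, $T=X_\omega$ is a tree on the vertices $p_i=\omega/x_i$.

By (P), each of the fewer than $s$ nonadjacent pairs of vertices of $T$ lies in at most one polygon. So we can choose $y=y_t$ such that no polygon with label $\omega y$ contains such a pair. Put $Y=X_{\omega y}$. All polygons of $Y$ have label $\omega y$. As $T$ has no triangle, each of them contains at most one edge of $T$.

The other vertices of $Y$ are $q_{ij}=\omega y/(x_ix_j)$, for the edges $ij$ of $H$. The other edges of $Y$ are those of the trees $T_i=X_{\omega y/x_i}$. The vertices of $T_i$ are $p_i$ and the $q_{ij}$ with $j$ adjacent to $i$, so $T_i$ has $\deg_H(i)\le3$ edges. The graph $\Gamma=\bigcup_iT_i$ is connected, with $70$ vertices and $72$ edges. Its cycle space over $\Bbbk$ therefore has dimension $3$.

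We claim that any two cycles of $\Gamma$ share at least five edges. A cycle passes from tree to tree through distinct vertices $q_{ij}$. The corresponding edges of $H$ form a closed trail, and so contain a cycle of $H$. If a vertex $i$ of degree two in $H$, with neighbors $j$ and $k$, lies on this trail, then our cycle contains the unique path of $T_i$ from $q_{ij}$ to $q_{ik}$. Any two cycles of $K_4$ have a common edge, and the five vertices inserted in that edge prove the claim.

Divide the polygons of $Y$ into classes. Those containing a given edge of $T$ form one class, and a polygon with no edge of $T$ forms a class by itself. Since $Y$ is acyclic, every element of the cycle space of $\Gamma$ is the boundary of a $2$-chain of $Y$. Split this chain according to the classes. Each edge of $T$ occurs in only one class, so the boundary of each part already lies in $\Gamma$. Hence the cycle space of $\Gamma$ is spanned by elements of two kinds:
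\begin{itemize}
\item $\partial\sigma$, where $\sigma$ has no edge of $T$;
\item $\partial\sigma_1-\partial\sigma_l$ for $2\le l\le k$, where $\sigma_1,\dots,\sigma_k$ are the polygons of $Y$ containing an edge $E$ of $T$, oriented to agree on $E$.
\end{itemize}
By (P), the polygons $\sigma_1,\dots,\sigma_k$ meet only in $E$. So the elements of the second kind, like those of the first, are cycles of the graph $\Gamma$. At an end $p_i$ of $E$ these polygons use $k$ different edges of $T_i$, so $k\le3$.

Thus one class contributes at most two cycles. As the dimension is $3$, two different classes must contribute. Take one cycle from each. Each is covered by at most two polygons of its class, and two different polygons share at most one edge. So the two cycles share at most four edges, contrary to the claim.
\end{proof}

\end{document}
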